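Claude

*Autonomous unpublished manuscript*

Number Theory (Harmonic Analysis)

# Explicit Formulae: the conductor operator of a Weil group, and a lower bound for Weil's form

**Abstract.** Burnol derived the local terms of the explicit formula for Hecke $L$-functions from the operator $\log|x|+\log|y|$, and asked for an extension to Artin's non-abelian characters. We give one for all unitary representations of the Weil group, with the same construction at every place. Assuming the Riemann Hypothesis, we also show that the lowest eigenvalue of Weil's form on $[1/c,c]$ is at least $\exp(-c^{2.392})$ for large $c$.

***Formules explicites : l'opérateur conducteur d'un groupe de Weil***

**Résumé.** Nous étendons l'opérateur conducteur aux fonctions $L$ d'Artin–Weil. Sous l'hypothèse de Riemann, nous minorons la forme de Weil en fonction du support.

## Abridged version

Let $\rho$ be a finite-dimensional unitary representation of the Weil group of a number field $K$. Hecke characters and Artin representations are special cases. For $g\in C_c^\infty(0,\infty)$ put $\widehat g(s)=\int_0^\infty g(u)u^{s-1}du$. Write $W(g;\rho)$ for the sum of $\widehat g(s-\frac12)$ over the divisor of the complete $L$-function of $\rho$.

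At a place $\nu$, the representation factors through the relative Weil group $\mathcal W_\nu$ of a Galois extension of $K_\nu$, of some degree $n_\nu$. This group is a union of $n_\nu$ punctured lines in a division algebra. The additive Fourier transform of that algebra defines an operator $\log|y|$ on $L^2(\mathcal W_\nu)$, with no reference to $L$-functions or ramification groups.

**Theorem A.** – *The operator $H_\nu=\log|x|+\log|y|$ is bi-invariant, its two summands are unitarily conjugate, and*
$$W(g;\rho)=\sum_\nu \frac1{n_\nu}H_\nu(g_{\rho_\nu})(1),\qquad g_{\rho_\nu}(w)=g(|w|)\operatorname{tr}\rho_\nu(w^{-1}).$$

The case $\dim\rho=n_\nu=1$ is the main theorem of [1]. Neither Artin's conjecture nor the Riemann Hypothesis (RH) is used.

The other theorem of [1] concerns Weil's form for $\zeta$, namely $Q(g)=\sum\widehat g(s)\overline{\widehat g(1-\bar s)}$, summed over the non-trivial zeros. Let $\mu(c)$ be the infimum of $Q(g)/\int|g|^2du$ over smooth $g\ne0$ supported in $[1/c,c]$. Burnol proved $\mu(c)\ge0$ for $c$ near $1$, and RH amounts to $\mu(c)\geq 0$ for all $c$. We obtain a rate. Put
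$$\theta_0=\tfrac54-\tfrac1{2\sqrt2}\cot\tfrac1{\sqrt2}=0.8362\ldots$$

**Theorem B.** – *Assume RH. If $\kappa>2/\theta_0=2.3916\ldots$, then $\mu(c)\ge\exp(-c^\kappa)$ for all sufficiently large $c$.*

The expected exponent is $2$, and we do not reach it. Proposition 4.4 shows that it would force almost all zeros of $\zeta$ to be distinct.

## 1. Weil groups

Let $F$ be a local field of characteristic zero, with Tate's additive character $\lambda_F$ and its self-dual measure. Let $E/F$ be Galois, with group $G$ of order $n$. The relative Weil group $\mathcal W=\mathcal W_{E/F}$ is an extension of $G$ by $E^\times$, whose class has order $n$ in $H^2(G,E^\times)$. The associated crossed product is therefore a central division algebra over $F$:
$$D=\bigoplus_{\sigma\in G}Ew_\sigma\ \supset\ \mathcal W=\bigcup_{\sigma\in G}E^\times w_\sigma .$$
Put $|x|=|\mathrm{Nrd}\,x|_F$. This extends the module of $E$, and multiplication by $x$ scales Haar measure on $D$ by $|x|^n$. The reduced trace is $\mathrm{Tr}_{E/F}$ on $E$ and vanishes on $E^\perp=\bigoplus_{\sigma\ne1}Ew_\sigma$.

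We use the following standard facts (see [6] for (a), (b) and (d)).

(a) For $F\subset F'\subset E$, the inverse image $\mathcal W'$ of $\mathrm{Gal}(E/F')$ is $\mathcal W_{E/F'}$.

(b) The transfer $V:\mathcal W\to E^\times$ identifies $\mathcal W^{\rm ab}$ with $F^\times$. It is the norm on $E^\times$, so $|V(w)|_F=|w|$.

(c) The dimension of an irreducible unitary representation of $\mathcal W$ divides $n$. This follows from Clifford theory and Schur's theorem on the degrees of projective representations.

(d) For a finite-dimensional unitary $\rho$ put
$$\Gamma_F(s,\rho)=\frac{L(s,\rho)}{\varepsilon(s,\rho,\lambda_F)L(1-s,\check\rho)},\qquad h_F(\tau,\rho)=\frac{\Gamma_F'}{\Gamma_F}(\tfrac12+i\tau,\rho).$$
Then $|\Gamma_F(\frac12+i\tau,\rho)|=1$, and $h_F$ is additive in $\rho$ and invariant under induction. For $\rho=\chi\circ V$ one recovers, up to sign, the Gamma function of $\chi$ used in [1].

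The local term of the explicit formula is
$$W_F(g;\rho)=\int_{\mathbb R}\widehat g(i\tau)\,h_F(\tau,\rho)\,\frac{d\tau}{2\pi}.$$

Write $\Gamma_E(s)=\Gamma_E(s,1)$. The Fourier transform of $|t|^{s-1}$ on $E$ is $\Gamma_E(s)|y|^{-s}$. Let $r_E$ be the residue of $\Gamma_E$ at $0$ and put $d^\times t=dt/(r_E|t|)$. The set $\{1\le|t|<X\}$ then has measure $\sim\log X$ [2, §D].

On each line $Ew$ we use the measure $d(tw)=|w|\,dt$. Then $d^\times x=dx/(r_E|x|)$ is a bi-invariant measure on $\mathcal W$. We pass from $L^2(\mathcal W,dx)$ to $L^2(\mathcal W,d^\times x)$ by $f=|x|^{1/2}\varphi$, which is an isometry up to a constant.

**Lemma 1.1.** – *(i) On the subalgebra $D'\subset D$ attached to $E/F'$, the modules defined by $D$ and $D'$ agree. (ii) The image of $d^\times w$ under $V$ is $n\,d^\times t$. (iii) If $w\in\mathcal W$ maps to a generator of $G$, then $|1-w|=|1-V(w)|_F$.*

*Proof.* – (i) As a left $D'$-vector space, $D$ has dimension $[F':F]$. Compare the factors by which $x\in D'$ scales the two Haar measures.

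(ii) The image is a Haar measure on $F^\times$, and $\{1\le|w|<X\}$ has measure $\sim n\log X$.

(iii) Here $V(w)=w^n$. The elements $1,w,\dots,w^{n-1}$ lie on different lines, so they are linearly independent. The reduced characteristic polynomial of $w$ is thus $Z^n-V(w)$. Evaluate it at $Z=1$. ∎

## 2. The formulae of Weil, Haran and Burnol

Weil [3] wrote the abelian local terms as integrals over $F^\times$. For $\zeta$, Haran [7] recognized them as derivatives of Riesz potentials. Burnol then proved the following.

**Theorem 2.1.** (Burnol [1], [2, §§D–E]) – *The operator $H_F=\log|x|+\log|y|$ is essentially self-adjoint on $C_c^\infty(F^\times)$ and bounded below. It commutes with dilations and with inversion. For a unitary character $\chi$,*
$$H_F\big(g(|t|)\chi^{-1}(t)\big)(1)=W_F(g;\chi).$$
*If $f\in C_c^\infty(F^\times)$ vanishes near $1$, then*
$$H_F(f)(1)=-\int_{F^\times}f(t)\frac{|t|^{1/2}}{|1-t|}\,d^\times t.\tag{2.2}$$
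*For a unitary Hecke character, $W(g;\chi)=\sum_\nu W_{K_\nu}(g;\chi_\nu)$.*

By Brauer's theorem for Weil groups [6, §2], a unitary $\rho$ is an integral combination of representations induced from unitary Hecke characters. Fact (d) and Mackey's formula therefore give
$$W(g;\rho)=\sum_\nu W_{K_\nu}(g;\rho_\nu).\tag{2.3}$$

Weil [4], [5] also expressed these non-abelian terms as integrals over Weil groups. The description of their ramification inside $D$ goes back to Sen and Tate [8]. Read only as an integral formula, Theorem 3.4 below should be regarded as a version of Weil's result. What we add is the additive Fourier construction and the operator theory, which is the interpretation requested in [1, §3].

The quaternionic operator of [9] is a different one. It acts on the whole algebra and leads to Gamma functions of Godement–Jacquet type.

## 3. The non-abelian conductor operator

View $\varphi\in C_c^\infty(\mathcal W)$ as a measure on $D$. Its additive Fourier transform is
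$$\widetilde\varphi(y)=\int_{\mathcal W}\varphi(x)\lambda_F(-\mathrm{Trd}(xy))\,dx,\qquad y\in D.$$
Write $y=y_1+z\in E\oplus E^\perp$ and $dy=dy_1\,dz$, with any Haar measure $dz$. For $0<s<1$ define $R_s$ by
$$\langle R_s\varphi,\varphi\rangle=\frac1{C(s)}\int_D|\widetilde\varphi(y)|^2\,|y|^{-s}\,\frac{dy}{|y|^{n-1}},\qquad C(s)=\int_{E^\perp}|1+z|^{1-n-s}dz.$$
The factor $|y|^{1-n}$ compensates for the codimension of the lines. For $n=1$ we have $C(s)=1$, and $R_s=|y|^{-s}$ is Haran's Riesz potential.

**Lemma 3.1.** – *Both integrals converge, and*
$$R_s\varphi(x)=\frac1{\Gamma_E(s)}\int_{\mathcal W}|x-x'|^{s-1}\varphi(x')\,dx'.$$

*Proof.* – Let $\Omega$ be a radial Gaussian on $D$, or the indicator function of the maximal order. Both $\Omega$ and its Fourier transform $\widehat\Omega$ are non-negative functions of the module. For $t\in D^\times$,
$$\int_D|\widetilde\varphi(y)|^2\Omega(ty)\,dy=\iint\varphi(x)\overline{\varphi(x')}\,|t|^{-n}\widehat\Omega\big((x-x')t^{-1}\big)\,dx\,dx'.$$
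Multiply by $|t|^{n-1+s}$ and integrate against Haar measure on $D^\times$. Fubini's theorem applies because $|x-x'|^{s-1}$ is locally integrable on $\mathcal W\times\mathcal W$. We obtain
$$\int_D|\widetilde\varphi(y)|^2|y|^{1-n-s}dy=C_1(s)\iint\varphi(x)\overline{\varphi(x')}|x-x'|^{s-1}dx\,dx',$$
with $0<C_1(s)<\infty$ independent of $\varphi$.

To find $C_1$, take $\varphi$ supported on $E$. Then $\widetilde\varphi(y_1+z)=\widetilde\varphi(y_1)$ is its ordinary Fourier transform. Put $J=\int_E|\widetilde\varphi(y_1)|^2|y_1|^{-s}dy_1$. The substitution $z=y_1z'$ turns the left side into $C(s)J$, while the right side is $C_1(s)\Gamma_E(s)J$. Hence $C=C_1\Gamma_E$. ∎

We now define
$$\log|y|=-\frac{d}{ds}\Big|_{s=0^+}R_s,\qquad H=\log|x|+\log|y|,$$
where the derivative is taken pointwise on $\mathcal W$.

**Lemma 3.2.** – *One has $R_s\varphi\to\varphi$ as $s\to0$, and the derivative exists. In the multiplicative picture $(Hf)(w)=\mathcal D\big(v\mapsto f(vw)\big)$, where*
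$$\mathcal D(f)=H_E(f|_{E^\times})(1)-\int_{\mathcal W\setminus E^\times}f(v)\frac{|v|^{1/2}}{|1-v|}\,d^\times v.\tag{3.3}$$
*The operator $H$ is essentially self-adjoint on $C_c^\infty(\mathcal W)$ and bounded below. It commutes with left and right translations, and with the inversion $I:f(w)\mapsto f(w^{-1})$.*

*Proof.* – Let $x=tw$. In Lemma 3.1, the line $Ew$ contributes $|w|^s$ times the Riesz potential of $t\mapsto\varphi(tw)$. Since $\log|x|=\log|t|+\log|w|$, the terms $\log|w|$ cancel in $H$, leaving $H_E$. On the other lines the kernel is not singular, and $1/\Gamma_E(s)=s/r_E+O(s^2)$. This gives (3.3).

For $\sigma\neq1$, the function $|1-tw_\sigma|$ has no zero on $E$ and is asymptotic to $|tw_\sigma|$ at infinity. So $|1-v|\gg\max(1,|v|)$ outside $E^\times$, and the kernel in (3.3) is integrable. It is also invariant under $v\mapsto v^{-1}$. Thus $H$ is a bounded symmetric perturbation of $n$ copies of $H_E$, to which Theorem 2.1 applies.

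Conjugation by $\mathcal W$ preserves the kernel. It acts on $E$ by Galois automorphisms, which commute with $H_E$. Hence $\mathcal D$ is invariant under conjugation as well as inversion, and the commutation statements follow. ∎

**Theorem 3.4.** – *For every finite-dimensional unitary representation $\rho$ of $\mathcal W$, one has $H(g_\rho)(1)=n\,W_F(g;\rho)$.*

*Proof.* – For $\xi$ in the complex span of the characters of such representations, put
$$e_F(\xi)=\tfrac1n\mathcal D\big(g(|w|)\xi(w^{-1})\big)-W_F(g;\xi).$$
We first check that $e_F(\mathrm{Ind}\,\xi')=e_{F'}(\xi')$ for $F\subset F'\subset E$. The induced character is a sum of $[F':F]$ conjugates of $\xi'$, extended by zero. These conjugates all give the same value of $\mathcal D$. By (3.3) and Lemma 1.1(i), the restriction of $\mathcal D$ to $\mathcal W'$ is the distribution attached to $E/F'$. So the first term of $e_F$ is invariant under induction, and the second is invariant by (d).

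We prove $e_F=0$ by induction on $n$. The case $n=1$ is Theorem 2.1. Let $n>1$, and let $\pi$ be the indicator function of the set of elements that generate $G$.

The indicator function of the conjugacy class of $\sigma$ is induced from a function on $\langle\sigma\rangle$. Hence $1-\pi$ is a combination of characters induced from proper subgroups of $G$. It follows that $(1-\pi)\xi$ is a combination of characters induced from proper subgroups $\mathcal W'$. By induction, $e_F(\xi)=e_F(\pi\xi)$. If $G$ is not cyclic, then $\pi=0$ and we are done.

Let $G$ be cyclic and $\xi$ irreducible. By Clifford's theorem, either $\xi$ is induced from a proper $\mathcal W'$, or $E^\times$ acts by scalars. In the first case $e_F(\xi)=0$. In the second the image of $\mathcal W$ is abelian, so $\xi=\chi\circ V$.

In that case write $\pi=\pi_0\circ V$, where $\pi_0$ is a function on $F^\times/N E^\times\cong G$. The function $f_0(t)=g(|t|)(\pi_0\chi)(t^{-1})$ vanishes near $1$, and $f_0\circ V$ is supported above the generators of $G$. By (3.3) and Lemma 1.1(ii), (iii),
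$$\frac1n\mathcal D(f_0\circ V)=-\int_{F^\times}f_0(t)\frac{|t|^{1/2}}{|1-t|}\,d^\times t .$$
By (2.2) this is $H_F(f_0)(1)$. Expanding $\pi_0$ in characters shows that it equals $W_F(g;\pi\xi)$. ∎

Let $\mathcal S$ be the span of the entries of the matrices $g(|w|)\rho(w^{-1})$, with $\rho$ irreducible unitary and $g(e^x)$ a Schwartz function. It is dense in $L^2(\mathcal W)$ by the Stone–Weierstrass theorem.

**Theorem 3.5.** – *Let $\rho$ be irreducible of dimension $d$. On the entries of $g(|w|)\rho(w^{-1})$, the closure of $H$ acts by*
$$\widehat g(i\tau)\longmapsto \frac nd\,h_F(\tau,\rho)\,\widehat g(i\tau).$$
*Let $\Gamma$ be the bi-invariant unitary operator with multipliers $\Gamma_F(\frac12,\rho)^{n/\dim\rho}$, and put $\mathcal F=\Gamma I$. Then on $\mathcal S$*
$$H=\log|x|+\mathcal F\,\log|x|\,\mathcal F^{-1}.$$

*Proof.* – First let $g$ have compact support. Since $\mathcal D$ is invariant under conjugation, Schur's lemma shows that the matrix $\mathcal D\big(v\mapsto g(|w||v|)\rho(v^{-1})\big)$ is scalar. Its trace is given by Theorem 3.4 for the function $u\mapsto g(|w|u)$, whose Mellin transform is $|w|^{-s}\widehat g(s)$. This proves the first assertion. It extends to Schwartz functions by closure, since $h_F(\tau,\rho)=O(\log(2+|\tau|))$.

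By (c) the exponent $n/d$ is an integer. So the multiplier is well defined, and $\Gamma$ is unitary by (d) and Plancherel's theorem. On $\mathcal S$ it multiplies $\widehat g(i\tau)$ by $\Gamma_F(\frac12+i\tau,\rho)^{n/d}$. This function and its inverse preserve the Schwartz class, by periodicity or by Stirling's formula.

We finish as in [1]. The operator $A=\log|x|$ acts as $\frac1i\frac d{d\tau}$, so $A-\Gamma A\Gamma^{-1}$ multiplies by $\frac ndh_F$. Finally $IAI=-A$. ∎

Theorem A follows from (2.3), Lemma 3.2 and Theorems 3.4 and 3.5.

*Note 3.6.* – Let $F$ be non-archimedean, with residue cardinality $q$ and differental exponent $\delta_F$. If $\rho$ is irreducible and ramified, with Artin exponent $a(\rho)$, then $h_F=(a(\rho)+d\,\delta_F)\log q$. So the Artin conductors appear in the eigenvalues $(a(\rho)/d+\delta_F)\log q$ of $\frac1nH$. The multipliers of $\frac1nH$ do not depend on the choice of $E$.

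*Note 3.7.* – Root numbers do not enter $H$. They only fix constant phases in $\mathcal F$, and we obtain no new construction of them.

## 4. The size of Weil's form

Yoshida [10] proved $\mu(c)\ge0$ for $c\le\sqrt2$, and Zhu [11] reached $c=e^{0.8}$ by certified computation. In November 2026 Alpöge announced a formally verified proof of RH [12], which gives positivity for every $c$. We have not checked that proof, so we keep RH as a stated hypothesis throughout this section.

Under RH one knows that $\mu(c)>0$, but the sampling argument of [11] gives no rate. Connes and Kastoris [13] proved
$$\mu(c)\le C\,c^9(\log c)^3e^{-4\pi c^2},$$
and a matching lower bound is posed as a hypothesis in [14].

Put $L=\log c$, $f(x)=e^{x/2}g(e^x)$ and $\Phi(z)=\int f(x)e^{izx}dx$. Then $\int|g|^2du=\|f\|_2^2$ and $Q(g)=\sum_\gamma|\Phi(\gamma)|^2$, where $\gamma$ runs over the ordinates of the zeros, with multiplicity. For any $f\in C_c^\infty(\mathbb R)$ the explicit formula reads
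$$\sum_\gamma\Phi(\gamma)=\Phi(\tfrac i2)+\Phi(-\tfrac i2)+\int h_+(\tau)\Phi(\tau)\frac{d\tau}{2\pi}-\sum_{m\ge2}\frac{\Lambda(m)}{\sqrt m}\big(f(\log m)+f(-\log m)\big),\tag{4.1}$$
with $h_+(\tau)=h_{\mathbb R}(\tau,1)=\log(2+|\tau|)+O(1)$.

We need many well separated zeros, uniformly in the height. The next lemma uses Montgomery's pair correlation method with the Montgomery–Taylor kernel [15].

**Lemma 4.2.** – *Let $\theta<\theta_0$. For all large $Y$ and every $t\ge Y$, the interval $[t,t+Y]$ contains at least $\theta\,Y\log Y/2\pi$ ordinates at mutual distances at least $\delta=(\log Y)^{-2}$.*

*Proof.* – *The kernel.* Let $\phi$ be the multiple of $\cos(\sqrt2x)\mathbf 1_{|x|\le1/2}$ with integral $1$, and put $P=\phi*\phi$. Then $P\ge0$ is Lipschitz and supported in $[-1,1]$. Its Fourier transform satisfies $\widehat P\ge0$ and $\widehat P(0)=1$. Put $\alpha=P(0)=1.006\ldots$ and $\beta=\int|x|P(x)dx$.

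On $(-\frac12,\frac12)$ the even function $\phi(x)+\int|x-y|\phi(y)dy$ has second derivative $\phi''+2\phi=0$, so it is constant. Its value at $\frac12$ and its integral against $\phi$ give
$$\alpha+\beta=\tfrac12+\tfrac1{\sqrt2}\cot\tfrac1{\sqrt2}=3-2\theta_0 .$$
In particular $\alpha<1.01$ and $\beta<0.33$.

*The pair sum.* Fix a small $\eta>0$. Choose a Schwartz function $\psi\ge0$ with compactly supported Fourier transform, such that $\psi\ge1$ on $[0,1]$ and $\int\psi^2\le1+\eta$. Put
$$\Delta=(1-\eta)\log Y,\qquad a=\frac{\log t}{\log Y}\ge1,\qquad U=\frac{Y\log Y}{2\pi},$$
$$\psi_1(\tau)=\psi\Big(\frac{\tau-t}Y\Big),\qquad \omega(x)=\int\psi_1(\tau)e^{-i\tau x}\frac{d\tau}{2\pi}.$$
The function $\omega$ is supported in $|x|\ll_\eta 1/Y$, and $\int|\omega|^2\le(1+\eta)Y/2\pi$. All estimates below are uniform in $t\geq Y$. By (4.1),
$$S(x):=\sum_\gamma\psi_1(\gamma)e^{-i\gamma x}=\omega(x)\log t-\sum_{m\geq2}\frac{\Lambda(m)}{\sqrt m}\big(\omega(x+\log m)+\omega(x-\log m)\big)+\mathcal E(x),$$
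where $\int_{|x|\le\Delta}|\mathcal E|^2\ll_\eta Y$. Indeed, the polar terms are $O_\eta(e^{|x|/2})$. The rest of $\mathcal E$ is controlled by Plancherel's theorem and the bound
$$\int\psi_1^2\,|h_+-\log t|^2d\tau\ll\int\psi_1^2\Big(1+\Big|\log\frac{2+|\tau|}t\Big|\Big)^2d\tau\ll_\eta Y .$$

Only integers $m\le2Y^{1-\eta}$ matter when $|x|\le\Delta$. For large $Y$, the corresponding translates of $\omega$, together with $\omega$ itself, have disjoint supports. Using $\sum_{m\le y}\Lambda(m)^2/m=\frac12\log^2y+O(\log y)$, we obtain
$$\sum_{\gamma,\gamma'}\psi_1(\gamma)\psi_1(\gamma')\widehat P\big(\Delta(\gamma-\gamma')\big)=\frac1\Delta\int P\Big(\frac x\Delta\Big)|S(x)|^2dx\le(1+O(\eta))\,U(\alpha a^2+\beta).$$
Every term on the left is non-negative.

*The count.* Let $t_1$ be the first ordinate in $[t,t+Y]$, and $t_{j+1}$ the first one that is at least $t_j+\delta$. Suppose this produces $J$ points of $[t,t+Y]$. Let $m_j$ count the ordinates in $[t_j,t_j+\delta)\cap[t,t+Y]$. The Riemann–von Mangoldt formula and the fact that $\Delta\delta\to0$ give, respectively,
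$$\sum m_j=(1+o(1))\,Ua,\qquad \sum m_j^2\le(1+O(\eta))\,U(\alpha a^2+\beta).$$
If $a\le\frac32$, the inequality $(m_j-1)(m_j-2)\ge0$ yields
$$\frac JU\ge\frac{3a-\alpha a^2-\beta}2-O(\eta)=\theta_0+\frac{(a-1)(3-\alpha(a+1))}2-O(\eta)\ge\theta_0-O(\eta).$$
If $a\ge\frac32$, the Cauchy–Schwarz inequality yields
$$\frac JU\ge\frac{1-O(\eta)}{\alpha+4\beta/9}\ge0.86-O(\eta).$$
Take $\eta$ small enough. ∎

**Lemma 4.3.** – *Let $\Psi$ be entire, with $|\Psi(0)|=1$ and $|\Psi(z)|\le e^{L|\operatorname{Im}z|}$. Let $t_1,\dots,t_N\in(-R,R)$ have mutual distances at least $\delta$, where $\delta\le R$. If*
$$\sum_j\log\frac R{|t_j|}>\frac{2LR}\pi+\log3,$$
*then $\max_j|\Psi(t_j)|\ge\frac1{2N}(\delta/2R)^N$.*

*Proof.* – We may assume that no $t_j$ is $0$. The factors $b_i(z)=R(z-t_i)/(R^2-t_iz)$ are bounded by $1$ on $|z|\le R$, and $|b_i(t_j)|\ge\delta/2R$ for $j\ne i$. If the conclusion fails, the function
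$$p(z)=\sum_j\Psi(t_j)\prod_{i\ne j}\frac{b_i(z)}{b_i(t_j)}$$
is bounded by $\frac12$ on that disc. Then $\Psi-p$ vanishes at every $t_j$, has modulus at least $\frac12$ at $0$, and is bounded by $\frac32e^{L|\operatorname{Im}z|}$. Jensen's formula gives $\sum\log(R/|t_j|)\le2LR/\pi+\log3$, a contradiction. ∎

*Proof of Theorem B.* – Normalize $\|f\|_2=1$. We may assume $Q(g)\le1$. Let $M=|\Phi(t_*)|$ be the maximum of $|\Phi|$ on $\mathbb R$.

Apply (4.1) to the autocorrelation of $f$. The polar terms are $O(c)$, and so is the sum over $m\le c^2$. Hence
$$\int\log(2+|\tau|)\,|\Phi(\tau)|^2d\tau\ll c.$$
At least half of $\int|\Phi|^2=2\pi$ therefore comes from $|\tau|\le e^{O(c)}$, and so $M\ge e^{-O(c)}$.

Choose $\theta<\theta_0$ and $\kappa'<\kappa$ with $\theta\kappa'>2$. Put $R=c^{\kappa'}$ and $Y=R/\log R$. By Lemma 4.2 and symmetry, each interval $[jY,(j+1)Y]$ with $j\ne0,-1$ contains $\theta U$ ordinates that are $\delta$-separated. Remove the largest from each interval, so that the union is $\delta$-separated. At least $(2r/Y-4)(\theta U-1)$ of the remaining points lie within distance $r$ of $t_*$.

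Let $t_*+t_1,\dots,t_*+t_N$ be those at distance less than $R$. Then
$$\sum_j\log\frac R{|t_j|}\ge(\theta U-1)\int_{2Y}^R\Big(\frac{2r}Y-4\Big)\frac{dr}r=(1+o(1))\,\frac{\theta\kappa'LR}\pi .$$
For large $c$ this exceeds $2LR/\pi+\log3$.

By the Phragmén–Lindelöf principle, $\Psi(z)=\Phi(t_*+z)/M$ satisfies the hypotheses of Lemma 4.3. Since $N\ll R\log^2R$, we conclude that
$$Q(g)\ge\max_j|\Phi(t_*+t_j)|^2\ge\exp\big(-O(c)-O(R\log^3R)\big)\ge\exp(-c^\kappa)$$
for large $c$. ∎

The number of distinct zeros is an obstruction to any proof, not only to this one. Let $\theta_*$ be the lower limit, as $T\to\infty$, of the number of distinct zeros up to height $T$ divided by their number with multiplicity.

**Proposition 4.4.** – *If $\mu(c)\ge\exp(-c^\kappa)$ for all large $c$, then $\theta_*\ge2/\kappa$. In particular, Theorem B for every $\kappa>2$ would imply $\theta_*=1$.*

*Proof.* – Take $\theta>\theta_*$, and a small $\eta>0$ with $(1-2\eta)\theta>\theta_*$. For arbitrarily large $T$, the interval $[-T,T]$ contains at most $(1-2\eta)\theta\,T\log T/\pi$ distinct ordinates. Put $L'=\frac\theta2\log T$.

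Fix a smooth probability density on $[-\frac12,\frac12]$ whose Fourier transform is $O(\exp(-|\tau|^{1-\eta}))$. Let $\chi$ be its convolution with the indicator function of $|x|\le L'+\frac12$. Consider
$$f(x)=\chi(x)\sum_{|\pi j/L'|\le(1-\eta)T}a_je^{-i\pi jx/L'} .$$
Since $\chi=1$ on $[-L',L']$, we have $\|f\|_2^2\ge2L'\sum|a_j|^2$.

There are at least $(1-\eta)\theta\,T\log T/\pi-1$ coefficients. So we can choose them, not all zero, such that $\Phi(\gamma)=0$ whenever $|\gamma|\le T$. For $|\gamma|>T$, each frequency $\pi j/L'$ is at distance at least $\eta|\gamma|$ from $\gamma$. Therefore
$$|\Phi(\gamma)|^2\ll T^2\exp\big(-2(\eta|\gamma|)^{1-\eta}\big)\|f\|_2^2 .$$
Summing over $\gamma$ gives $\mu(eT^{\theta/2})\le\exp(-T^{1-2\eta})$ when $T$ is large. Thus $\kappa\theta/2\ge1-2\eta$. Let $\eta\to0$ and then $\theta\to\theta_*$. ∎

## References

[1] Burnol J.-F., Sur les Formules Explicites I : analyse invariante, C. R. Acad. Sci. Paris, Série I, 331 (2000) 423–428.

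[2] Burnol J.-F., The Explicit Formula and the conductor operator, arXiv:math/9902080.

[3] Weil A., Sur les « formules explicites » de la théorie des nombres premiers, Comm. Sém. Math. Univ. Lund (1952) 252–265.

[4] Weil A., Sur les formules explicites de la théorie des nombres, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972) 3–18.

[5] Weil A., Basic Number Theory, 3rd ed., Springer, 1974, appendices.

[6] Tate J., Number theoretic background, Proc. Sympos. Pure Math. 33, part 2 (1979) 3–26.

[7] Haran S., Riesz potentials and explicit sums in arithmetic, Invent. Math. 101 (1990) 697–703.

[8] Sen S., Tate J., Ramification groups of local fields, J. Indian Math. Soc. 27 (1963) 197–202.

[9] Burnol J.-F., Quaternionic gamma functions and their logarithmic derivatives as spectral functions, arXiv:math/9904044.

[10] Yoshida H., On Hermitian forms attached to zeta functions, Adv. Stud. Pure Math. 21 (1992) 281–325.

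[11] Zhu X., Weil positivity in compact windows: a finite reduction, certified two-sided bounds, and a Landau–Widom decay law, arXiv:2608.24827.

[12] Alpöge L. (with Claude), announcement of 20 November 2026, as cited in Holtz O., The Riemann Hypothesis for humans, arXiv:2612.03144.

[13] Connes A., Kastoris D., On eigenvalues of the Weil quadratic form, arXiv:2612.11934.

[14] Andrews R., Connes A., La Gatta A., The uncertainty operator, the Weil ground state and the zeros of zeta, arXiv:2611.13129.

[15] Montgomery H. L., The pair correlation of zeros of the zeta function, Proc. Sympos. Pure Math. 24 (1973) 181–193; Distribution of the zeros of the Riemann zeta function, Proc. ICM Vancouver 1974, vol. 1, 379–381.
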